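\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathbf E}
\newcommand{\F}{\mathcal F}
\newcommand{\DD}{\mathcal D}
\newcommand{\ls}{\lesssim}
\newcommand{\Var}{\operatorname{Var}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Critical fast dynamical boundary conditions]
{Phase transition and deviations for reaction--diffusion equations
under critical fast dynamical boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A reaction--diffusion equation with cubic dissipation is studied under a fast random dynamical boundary condition which has the strength of a Dirichlet white noise. This problem is scaling critical, and neither smallness nor symmetry is assumed. The effective boundary condition is shown to undergo a phase transition. The boundary value is $+\infty$ above a unique critical bias and $-\infty$ below it, and finite values occur exactly in a window of width $\e|\log\e|^{1/2}$. In this window the normal deviations have size $|\log\e|^{-1/2}$. They are driven by a boundary white noise of intensity $\sqrt{\pi/6}$, whatever the original intensity. A large deviations principle with speed $|\log\e|$ is also established.
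\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Many systems feel a noisy environment only through their boundary. Heat exchange between a solid and an agitated fluid is one example, and the flux across the ocean surface is another. The boundary then has its own dynamics, usually much faster than that of the interior. One would like to replace it by an effective boundary condition and to quantify the error.

Wang and Duan \cite{WD} studied this question for a parabolic equation with cubic dissipation, under the condition $\e\,du=[-\p_\nu u-u]\,dt+\sqrt\e\,\sigma\,dW$. There the boundary noise is weak. The effective condition is found by putting $\e=0$, and the deviations are governed by a linear equation.

When the exchange with the environment is strong, the boundary value itself approximates a white noise. Dirichlet white noise is very singular \cite{DZ,AB,BGPR}. Already for the heat equation the solution has size $1/d$ at distance $d$ from the boundary, so its cube cannot be integrated against the Green function. In fact the cubic problem is \emph{critical}: the scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$ preserves both $\p_tu=\Delta u-u^3$ and the law of the boundary condition $u=\sigma\dot W(t)$.

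This paper treats the critical case. On a bounded domain $D$ of any dimension we consider
\begin{align*}
\p_tu_\e&=\Delta u_\e+f(u_\e)&&\text{in }D,\\
\e^2du_\e&=\big[-\beta\e\,\p_\nu u_\e+\e^{-1}\big(g(\e u_\e)+\mu\big)\big]dt+\sigma\,dW&&\text{on }\p D.
\end{align*}
Here $f(u)=-(u-\theta)^3$ up to a Lipschitz term, $g$ is decreasing, $\mu\in\R$ is a bias, and $\beta\ge0$, $\sigma>0$ are arbitrary. If $g(v)=-v$ and $\mu=0$, then $\beta=1$ gives the condition of \cite{WD} with exchange and noise of order $1/\e$, while $\beta=0$ gives the Ornstein--Uhlenbeck approximation of $u=\sigma\dot W$.

First, we find all the effective systems (Theorem \ref{main1}). There are constants $\mu_c\in\R$ and $\chi>0$, depending only on $g,\beta,\sigma$, with the following property. If
\[
\frac{\mu-\mu_c}{\e|\log\e|^{1/2}}\to\gamma\in[-\infty,+\infty],
\]
then $u_\e$ converges to the deterministic solution $u$ with Dirichlet value $\theta+\chi\gamma$. Thus a fixed bias $\mu\neq\mu_c$ produces a solution which blows up on the whole boundary. At $\mu_c$ the boundary value is $\theta$, the inflection point of the cubic in the \emph{interior} equation.

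Next, for finite $\gamma$, we show that $|\log\e|^{1/2}(u_\e-\E u_\e)$ converges in law to the solution of
\[
\p_tv=\Delta v+f'(u)v\ \text{ in }D,\qquad v=\sqrt{\pi/6}\;\dot W_*\ \text{ on }\p D,
\]
where $W_*(\cdot,y)$ is a standard Brownian motion for each $y$ (Theorem \ref{main2}).

Finally, we prove a large deviations principle for $u_\e$ itself, with speed $|\log\e|$ (Theorem \ref{main3}). If $W$ is constant in space, it says that the effective boundary value is shifted by a function $\zeta(t)$ with probability about $\e^{(3/\pi)\int\zeta^2dt}$. This exponent does not depend on $g$, $\beta$ or $\sigma$.

The constants have a simple explanation. At distance $\e x$ from the boundary, with $x$ large, the critical solution resembles the linear one with some intensity $s(x)$, and has variance $s^2/(\pi\e^2x^2)$. The potential $3u^2$ damps boundary signals, which leads to $xs'=-3s^3/\pi$ and $s^2\sim\pi/(6\log x)$. To justify this one must show that the weakly nonlinear regime is reached at all. We do so by Gaussian concentration along Feynman--Kac paths. The same estimate, with a shooting argument, locates $\mu_c$.

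Fast boundary fluctuations of Neumann type were averaged by Freidlin and Wentzell \cite{FW}. The results for Dirichlet noise in \cite{AB,GP,ABL} restrict the nonlinearity or require noise smoother than white. Boundary renormalisation for subcritical equations appears in \cite{GH}, and damping by rough noise in \cite{HRW}. The closest analytic work concerns the Allen--Cahn equation with random \emph{initial} data. The critical case with logarithmically small coupling is treated in \cite{GRZ,CD}, where a similar variance equation arises, and the supercritical case in \cite{PY}. The domination of the Malliavin derivative by a linear kernel, combined with the Poincar\'e inequality, is used in \cite{CD} and is also our starting point. Critical limit theorems at fixed coupling are known for the stochastic Burgers equation \cite{CMT}, which has a Gaussian invariant measure, and for diffusion in a random drift \cite{ABK}. Our proofs use that $g$ is monotone and that the noise has the same variance at all boundary points. We do not include interior noise.

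Section \ref{s2} contains the formulation and some deterministic tools. The boundary layer is analyzed in \S\ref{s3} and matched with $u_\e$ in \S\ref{s4}. The effective dynamics, the normal deviations and the large deviations occupy \S\ref{s5}, \S\ref{s6} and \S\ref{s7}.

\section{Problem formulation}\label{s2}

Let $D\subset\R^N$ be a bounded smooth domain with boundary $\Gamma$ and outer normal $\nu$. Fix $T>0$, $\beta\ge0$, $\sigma>0$ and $u^0\in C(\overline D)$. We study
\begin{align}
\p_tu_\e&=\Delta u_\e+f(u_\e)&&\text{in }D,\label{eq}\\
\e^2du_\e&=\big[-\beta\e\,\p_\nu u_\e+\e^{-1}\big(g(\e u_\e)+\mu\big)\big]dt+\sigma\,dW&&\text{on }\Gamma,\label{bc}
\end{align}
with $u_\e(0)=u^0$ on $\overline D$. The number $\mu$ may depend on $\e$. We assume the following.
\begin{description}
\item[(F)] $f(u)=-(u-\theta)^3+f_1(u)$, where $f_1\in C^2(\R)$ and $f_1'$ is bounded.
\item[(G)] $g\in C^2(\R)$, the derivatives $g'$ and $g''$ are bounded, and $g'\le-1$.
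\item[($\Sigma$)] $W(t,y)=e(y)\cdot B(t)=\sum_je_j(y)B_j(t)$, where the $B_j$ are independent two-sided Brownian motions, $\sum_j|e_j|^2_{C^2(\Gamma)}<\infty$ and $\sum_je_j^2\equiv1$.
\end{description}
The increments of $B$ before time $t$ generate $\F_t$.

\begin{remark}
Rescaling $u$ covers every cubic polynomial with negative leading coefficient. Rescaling $\e$ covers the condition $\sup g'<0$.
\end{remark}

For $\beta>0$, \eqref{eq}--\eqref{bc} is a monotone stochastic equation in $L^2(D)\times L^2(\Gamma)$, with weight $\e/\beta$ on the second factor. It has a unique variational solution \cite{KR}. For $\beta=0$, \eqref{bc} is an ordinary stochastic equation which provides continuous Dirichlet data. In both cases $u_\e$ is classical in the interior.

Except in the statements of the three main theorems we subtract $\theta$ from the solution, and so take $\theta=0$. This replaces $g$ in \eqref{bc} by $g(\cdot+\e\theta)$, a change of order $\e$ which is included in the error terms of \S\ref{s4}.

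We write $\|\cdot\|_m$ for the norm of $L^m(\Omega)$ and $|\cdot|_q$ for the $L^q$ norm in time. The constants in $\ls$ may depend on $m$ but not on $\e$, which is small. Let $d$ be smooth and positive in $D$, and equal to the distance to $\Gamma$ on a thin collar $\{d<d_0\}$. Points of the collar are written $(y,d)$ with $y\in\Gamma$. Put
\begin{gather*}
\rho=d+\e,\qquad L=|\log\e|,\qquad \lambda=\log(2+d/\e),\\
D_\ell=\{d>\ell\},\qquad \Gamma_\ell=\p D_\ell,\qquad
P(t,x)=\frac{x\,e^{-x^2/4t}}{\sqrt{4\pi}\,t^{3/2}}\,1_{t>0}.
\end{gather*}
The function $P$ is the Poisson kernel of the half-line, and
\begin{equation}\label{P}
\int P(t,x)\,dt=1,\qquad \int P(t,x)^2dt=\frac1{\pi x^2}.
\end{equation}
Let $J$ be the inverse square root of the Jacobian of the coordinates $(y,d)$. Then $J=1$ on $\Gamma$ and
\begin{equation}\label{J}
\Delta(JX)=J\p_d^2X+\mathcal TX,
\end{equation}
where $\mathcal T$ has smooth coefficients, has order at most two, and differentiates only in $y$.

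Differences of solutions satisfy linear problems
\begin{equation}\label{lin}
\p_tX=\Delta X-cX+F,\qquad \e^2\p_tX+\beta\e\,\p_\nu X+c_\Gamma X=G\ \text{ on }\Gamma,
\end{equation}
with $c\ge-C$ and $c_\Gamma\ge1$. We call the problem \emph{free} if $c=0$ and $c_\Gamma=1$. We also use it on the collar and on $D_\ell$, with Dirichlet data on the artificial boundary. On the half-line we use it with $\e=1$, $d=x$, $c\geq0$ and $T=\infty$.

The comparison principle holds for \eqref{lin}; for $\beta>0$, test with the positive part of a difference. Hence $|X|$ is at most $e^{Ct}$ times the free solution whose data are the absolute values of the given data. By Minkowski's inequality, $\|X\|_m$ is bounded in the same way through the norms $\|\cdot\|_m$ of the data.

Let $p(t,x)$ be the free solution with $F=G=0$ which starts from $\e^{-2}$ on $\Gamma$ and from $0$ inside.

\begin{lemma}\label{free}
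Free solutions obey the following bounds, when the data not mentioned vanish. Parts {\rm(i)} and {\rm(ii)} also hold on the half-line.

{\rm(i)} $\int p\,dt\le1$ and $p\ls\rho(t+\rho^2)^{-3/2}$.

{\rm(ii)} The initial value $1/\rho$ gives a solution $\ls\rho/(t+\rho^2)$.

{\rm(iii)} The sources $\rho^{-3/2}$, $\rho^{-2}\lambda^{-5/4}$ and $\rho^{-2}$ give solutions $\ls\rho^{1/2}$, $\ls1$ and $\ls L$, respectively. The forcing $G=1$ gives a solution $\le1$. On the collar, the value $1$ at $d=d_0$ gives a solution $\ls\rho^{1/2}$. These bounds remain true if both the data and the solution are measured in $L^1(0,T)$. In that case a bounded initial value contributes $O(\rho^{1/2})$.
\end{lemma}

\begin{proof}
Let $K$ be large and solve $-\Delta\psi_0=1$, $\psi_0|_\Gamma=K\e$. By Hopf's lemma, $\psi_0\asymp\rho$ and $|\nabla\psi_0|\gtrsim1$ near $\Gamma$. So multiples of
\[
\psi_0^{1/2},\qquad 2-\big(\log(\psi_0/\e)\big)^{-1/4},\qquad \log(\psi_0/\e),\qquad 1
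\]
are stationary supersolutions for (iii). The time integral of a nonnegative free solution is a subsolution of the stationary problem, with the initial value as an additional source. This proves (iii) and $\int p\,dt\le1$.

The function $P_K=P(t+K\e^2,d+K\e)$ satisfies $(\e^2\p_t-\beta\e\p_d+1)P_K\ge P_K/2$ at $d=0$. On the half-line put $\Psi=P_K$. In $D$ put $\Psi=e^{Ct}(\eta(d)JP_K+C\psi_0)$, where $\eta$ cuts off to the collar. By \eqref{J}, $\Psi$ is a supersolution. Thus $p\ls\Psi\ls\rho(t+\rho^2)^{-3/2}$. Moreover $1/\rho\ls\int\tau^{-1/2}\Psi(\tau,\cdot)\,d\tau$, with $\tau\in(0,1)$ for $D$ and $\tau>0$ for the half-line. Replacing $\Psi(\tau)$ by $\Psi(t+\tau)$ gives (ii).
\end{proof}

We shall also use the following consequence of the maximum principle and the mean value inequality. If $\Phi\ge0$ solves the heat equation in $D_\ell$ with $\Phi(0)=0$, and $|\Phi(\cdot,x)|_1\le\eta$ on $\Gamma_\ell$, then
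\begin{equation}\label{mv}
|\Phi(\cdot,x)|_1\le\eta\ \text{ on }D_\ell,\qquad \Phi\ls\eta d^{-2}\ \text{ on }D_{2\ell}.
\end{equation}

Next we describe the limiting problems. Let $E=C([0,T]\times D)$ with locally uniform convergence. Let $\mathcal S\subset E$ be the set of all solutions of \eqref{eq} with initial value $u^0$, without any boundary condition. Call a function $\zeta$ on $(0,T)\times\Gamma$ \emph{admissible} if $|\zeta(t,y)|\le\kappa(t)$ with $\kappa\in L^2(0,T)$. Let $V[\zeta]$ be its Poisson integral, that is, the solution of the heat equation with Dirichlet value $\zeta$ and initial value $0$. Part (i) below is the classical Keller--Osserman bound \cite{Ke,Os}.

\begin{lemma}\label{limit}
{\rm(i)} $|u|\ls1/d$ for all $u\in\mathcal S$, and $\mathcal S$ is compact.

{\rm(ii)} For admissible $\zeta$ there is exactly one $u=u[\zeta]\in\mathcal S$ with
\begin{equation}\label{trace}
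\liminf_{\delta\to0}\frac1\delta\int_0^T\!\!\int_{\delta<d<2\delta}|u-V[\zeta]|\,dx\,dt=0 .
\end{equation}
It satisfies $|u[\zeta]-V[\zeta]|_1\ls d^{1/2}$. As long as $|\kappa|_2$ stays bounded, it depends continuously on $\zeta$ for the weak convergence of measures.

{\rm(iii)} As the constant $c$ tends to $\pm\infty$, $u[c]$ converges to the largest, respectively smallest, element $u[\pm\infty]$ of $\mathcal S$. For $t>0$ we have $u[\pm\infty]\sim\pm\sqrt2/d$ at $\Gamma$.
\end{lemma}

\begin{proof}
For $k>\sqrt2$ and $C_k$ large, $k/(d-\delta)+C_k$ is a supersolution on $D_\delta$ for all small $\delta$. The same holds with the signs reversed. So $|u|\le k/d+C_k$ on $\mathcal S$, and interior regularity gives (i).

By Jensen's inequality and \eqref{mv}, $V=V[\zeta]$ satisfies $|V|_2\le|\kappa|_2$ and $|V|\ls1/d$. Hence $|f(V)|_1\ls1/d$. For smooth $\zeta$, the difference between the classical solution and $V$ solves a linear Dirichlet problem with source $f(V)$. So $|u-V|_1\ls d^{1/2}$. Approximation and (i) extend this to all admissible $\zeta$.

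If $X$ is the difference between this solution and another one satisfying \eqref{trace}, then $e^{-Ct}|X|$ is subcaloric and vanishes at $t=0$. At a fixed point the Poisson kernel of $D_\delta$ is bounded uniformly in $\delta$. So \eqref{trace} forces $X=0$. Continuity follows from compactness and uniqueness.

Let $u^+=\lim_{c\to\infty}u[c]$. For $0<k<\sqrt2$ and $\tau>0$, the function $k/(d+\delta+(\tau-t)_+)-C_{k,\tau}$ is a bounded subsolution, initially below $u^0$. Letting $\delta\to0$ shows that $u^+\sim\sqrt2/d$, uniformly for $t\ge\tau$. Comparison with $u[u^0|_\Gamma]$ gives $u^+(\tau)\ge u^0-\omega_\tau$, where $\omega_\tau\to0$ as $\tau\to0$. For small $\eta>0$ and $v$ bounded below we have $(1+\eta)f(v)\ge f((1+\eta)v)-C\eta$. Hence
\[
(1+\eta)u^+(t+\tau)+C'(\eta+\omega_\tau)e^{C't}
\]
is a supersolution. It dominates each $u\in\mathcal S$ at $t=0$ and near $\Gamma$, and so everywhere. Let $\eta,\tau\to0$. The other sign is symmetric.
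\end{proof}

We end with the probabilistic tools; see \cite{Nu}. Let $\DD$ be the Malliavin derivative. The Clark--Ocone formula $Y=\E Y+\int\E[\DD_sY|\F_s]\cdot dB(s)$ implies, for $m\geq2$,
\begin{equation}\label{poin}
\begin{gathered}
\|Y-\E Y\|_m^2\ls\int\|\DD_sY\|_m^2\,ds,\\
|\operatorname{Cov}(Y,Y')|\le\int\|\DD_sY\|_2\|\DD_sY'\|_2\,ds .
\end{gathered}
\end{equation}
If $Y$ is $C$-Lipschitz along Cameron--Martin shifts, then Gaussian concentration gives $\mathbf P(|Y-\E Y|>r)\le2e^{-r^2/2C^2}$.

For a function $k$ on $\Gamma$, let $h^k(s;t,x)$ solve the linearization of \eqref{eq}--\eqref{bc} around $u_\e$ for $t>s$. It starts at time $s$ from $\e^{-2}k$ on $\Gamma$ and $0$ in $D$, and we set it to $0$ for $t<s$. Shifting $B$ by $\int\xi\,dt$ changes $u_\e$ by a solution of \eqref{lin} with $G=\sigma e\cdot\xi$. So $u_\e(t,x)$ is Lipschitz along such shifts, and
\begin{equation}\label{Du}
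\DD^j_su_\e=\sigma h^{e_j},\quad |h^k|\le h^1\sup|k|,\quad h^1\ls p(t-s,x),\quad \|u_\e-\E u_\e\|_m\ls\frac1\rho .
\end{equation}

\section{The boundary layer and its critical point}\label{s3}

Magnifying a neighborhood of a boundary point by $1/\e$ leads to
\begin{equation}\label{layer}
\begin{aligned}
\p_tU&=\p_x^2U-U^3&&\text{for }x>0,\\
dU&=[\beta\p_xU+g(U)+\mu]\,dt+\sigma\,dB&&\text{at }x=0.
\end{aligned}
\end{equation}
In this section only, $B$ is scalar, $\rho=1+x$ and $L=\log x$.

Start \eqref{layer} from $0$ at time $-n$. Comparison with $\pm\sqrt2/(x-\delta)$ gives $|U|\le\sqrt2/x$. On $0<x<1$, subtract the Gaussian solution $Z_0$ of the free problem with the same noise. The difference solves \eqref{lin} with $F=-Z_0^3$ and $G=g(Z_0)+Z_0+\mu$, so it is bounded in each $L^m(\Omega)$. Thus $\|U\|_m\ls1/\rho$. By Lemma \ref{free}(ii), these solutions converge as $n\to\infty$.

From now on $U$ denotes the limit, which is stationary, adapted and increasing in $\mu$. We write $U(x)=U(0,x)$. As in \eqref{Du},
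\[
\DD_sU(t,x)=\sigma h(s;t,x),\qquad 0\le h(s;t,x)\le p(t-s,x),
\]
and $\|U-\E U\|_m\ls1/\rho$ uniformly in $\mu$.

Let $r<s$. Then $\sigma^{-2}\DD_r\DD_sU$ solves \eqref{lin} for $t>s$, with $F=-6Uh(r;\cdot)h(s;\cdot)$ and $G=g''(U)h(r;\cdot)h(s;\cdot)$. Both have $L^m(\Omega)$ norm $\ls(1+t-r)^{-3/2}p(t-s,x)$. The supersolution $p(t-s,x)\int_s^t(1+t'-r)^{-3/2}dt'$ gives
\begin{equation}\label{D2}
\|\DD_r\DD_sU(t,x)\|_m\ls\frac{p(t-s,x)}{(1+s-r)^{1/2}}\min\Big(1,\frac{t-s}{1+s-r}\Big).
\end{equation}
In particular, in Hilbert--Schmidt norms,
\begin{equation}\label{HS}
\E|\DD U(x)|^2\ls\rho^{-2},\qquad \E|\DD^2U(x)|^2\ls\rho^{-2}\log(2+x).
\end{equation}

The central quantity is the part of a boundary impulse that reaches the distance $x$,
\[
H_s(x)=\int_s^\infty h(s;t,x)\,dt\in[0,1].
\]
Put $H=H_0$ and $h(t,x)=h(0;t,x)$. Integrating the equation of $h$ in time gives
\begin{equation}\label{H2}
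H''(x)=3\int_0^\infty U(t,x)^2h(t,x)\,dt .
\end{equation}
So $H$ is convex and nonincreasing, and $H'(\infty)=0$. For $x\ge1$, \eqref{D2} gives
\begin{equation}\label{DH}
\|\DD_rH(x)\|_m\ls\omega_x(r):=\min(|r|^{-1/2},x/|r|),\qquad|\omega_x|_{4/3}\ls\sqrt x .
\end{equation}
Let $Y_s$ be $H_s(x)^2$ or $\E[H_s(x)|\F_s]^2$. By \eqref{poin}, \eqref{DH} and Young's inequality, every deterministic $k$ satisfies
\begin{equation}\label{avg}
\Big\|\int k(s)(Y_s-\E Y_s)\,ds\Big\|_m\ls\sqrt x\,|k|_{4/3}.
\end{equation}

For $y\ge2x_1\ge2$, the maximum principle on $(x_1,\infty)$ gives
\begin{equation}\label{restart}
\begin{gathered}
h(t,y)\le h_*(t,y):=\int h(r,x_1)P(t-r,y-x_1)\,dr,\\
|h_*(t,y)-H(x_1)P(t,y)|\le q(t),\qquad |q|_1\ls x_1/y,\quad|q|_\infty\ls y^{-2}.
\end{gathered}
\end{equation}
Here $q(t)=\int p(r,x_1)|P(t-r,y-x_1)-P(t,y)|\,dr$ is deterministic. The bound on $|q|_1$ holds because the difference of the two kernels has $L^1$ norm $\ls x_1/y+\min(1,r/y^2)$.

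Finally define
\begin{gather*}
n(x)=\E U(x),\qquad S(x)=\int_1^xy\,\E U(y)^2dy,\\
a(x)=\E H(x),\qquad b(x)=\big\|\E[H(x)|\F_0]\big\|_2^2 .
\end{gather*}
The functions $a$ and $b$ are nonincreasing, and $a^2\le b\le a$.

\begin{lemma}\label{kill}
For every $\mu$ and $x\ge2$,
\[
e^{-CS(x)}\ls a(x)\ls e^{-cS(x)},\qquad a(x)^4\ls x^2\Var U(x)\ls a(x).
\]
The upper bounds are uniform in $\mu$. Moreover $S(x)\geq c\log L-C$.
\end{lemma}

\begin{proof}
The stationary field $Z(t,x)=\int h(s;t,x)\,ds$ has mean $a(x)$ and solves $\p_tZ=\p_x^2Z-3U^2Z$. It takes values in $(0,1]$ by the strong maximum principle. Let $\xi$ be an independent Brownian motion with generator $\p_x^2$, started at $x$. Let $\tau_k$ be its hitting time of $2^k$. The Feynman--Kac formula gives
\begin{equation}\label{FK}
a(x)=\E\Big[\exp\Big(-3\int_0^{\tau_0}U(-r,\xi_r)^2dr\Big)Z(-\tau_0,1)\Big].
\end{equation}
The integral has mean $\int_1^\infty(\min(x,y)-1)\E U(y)^2dy\le S(x)+2$. For some $\delta>0$ we have $Z(-\tau_0,1)\ge\delta$ with probability at least $1/2$. With probability at least $3/4$ the integral is at most $4(S(x)+2)$. This proves the lower bound on $a$.

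For $2\le2^k\le x$ let $I_k=[\tau_k,\tau_k+4^k]$ if $\xi$ stays in $(2^{k-1},2^{k+1})$ during this interval, and let $I_k=\emptyset$ otherwise. These intervals are disjoint. Fix $\xi$ and put
\[
Y=\sum_k\int_{I_k}U(-r,\xi_r)^2dr .
\]
Let $T_k:L^2(\R)\to L^2(I_k)$ have kernel $p(-r-s,\xi_r)$. By Lemma \ref{free}(i), the kernel of $T_jT_k^*$ is $\ls4^{-\max(j,k)}$. So $\|T_jT_k^*\|\ls2^{-|j-k|}$. By Schur's test, the operator $(T_k)_k$ is bounded independently of $x$, $\xi$ and $\mu$. Hence $\sqrt Y$ is Lipschitz along Cameron--Martin shifts, with such a constant. Gaussian concentration yields
\[
\E[e^{-Y}|\xi]\ls\exp\Big(-c\sum_k\eta_k\Big),\qquad \eta_k=\int_{I_k}\E U(y)^2\big|_{y=\xi_r}\,dr .
\]
The $\eta_k$ are bounded, and they are independent by the strong Markov property. By Brownian scaling, $\E\eta_k\gtrsim\int y\,\E U(y)^2dy$, the integral being over $[\frac342^k,\frac322^k]$. Since $\E e^{-c\eta_k}\le e^{-c'\E\eta_k}$, \eqref{FK} gives the upper bound on $a$.

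By \eqref{poin}, $\Var U(x)\le\sigma^2|p(\cdot,x)|_\infty\,a(x)\ls a(x)/x^2$. Conversely, $\Var U(x)\ge\sigma^2\int(\E h(t,x))^2dt$. By Lemma \ref{free}(i), at least half of $\int\E h\,dt=a$ comes from $t\le Cx^2/a^2$. The Cauchy--Schwarz inequality then gives $x^2\Var U\gtrsim a^4$. It follows that $xS'\gtrsim e^{-CS}$, which implies the last claim.
\end{proof}

\begin{lemma}\label{crit}
There is exactly one $\mu=\mu_c$ for which $xn(x)\to0$ as $x\to\infty$. For this value and large $x$,
\begin{equation}\label{crude}
x|n(x)|\le\varkappa(x):=\sup_{y\ge x}\|y(U(y)-n(y))\|_3^3,\qquad L^{-C}\ls a(x)\ls L^{-c}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{kill} and $|yU|\le\sqrt2$, we have $\varkappa\le C_0e^{-cS}$ uniformly in $\mu$. Taking expectations in \eqref{layer} gives
\begin{equation}\label{mean}
n''=n^3+3n\Var U+\E(U-n)^3,\qquad \beta n'(0)+\E g(U(0))+\mu=0 .
\end{equation}
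Suppose that $\varkappa(x_0)<\eta<\min(x_0n(x_0),1/8)$. Then $x^2\Var U\le1/4$ for $x\ge x_0$. Since $\eta^3+\frac34\eta+\eta\le2\eta$, the function $\eta/x$ is a subsolution of \eqref{mean} there. So $xn(x)\ge\eta$ for all $x\ge x_0$. The same holds for $-n$.

Let $A_\pm$ be the set of $\mu$ such that $\min(\pm x_0n(x_0),1/8)>C_0e^{-cS(x_0)}$ for some $x_0\ge2$. These sets are disjoint by the last paragraph. They are open because $\p_\mu U=Z\in(0,1]$.

They are also nonempty. Let $\mu\to+\infty$. The centered moments of $U$ stay bounded. If $n(0)$ stayed bounded, then the first equation in \eqref{mean} would bound $n$ and $n'$ on $[0,1]$, contradicting the second. So $n(0)\to\infty$. The function $(1/(x+\delta)-U)_+$ is subcaloric. Its mean is therefore convex in $x$, and it vanishes at infinity. So this mean is at most its value at $x=0$, which tends to $0$. Hence $\liminf_{\mu\to\infty}xn(x)\ge1$ and $\liminf_{\mu\to\infty}S(x)\ge\log x$ for each $x\ge1$. Thus $A_+\ne\emptyset$, and likewise $A_-\neq\emptyset$.

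Since $\R$ is connected, some $\mu$ lies in neither set. For it, $x|n(x)|\le C_0e^{-cS(x)}\to0$. Then $xS'\ls e^{-cS}$, so $S\ls\log L$. With Lemma \ref{kill} this gives the bounds on $a$. The first paragraph gives $x|n|\le\varkappa$.

Suppose that $xn\to0$ for two values $\mu_1<\mu_2$. By monotonicity this holds for every $\mu$ between them. For each such $\mu$, Lemma \ref{kill} gives $S=o(L)$, and hence $xa(x)\to\infty$. But
\[
\int_{\mu_1}^{\mu_2}xa(x)\,d\mu=x\big(n_{\mu_2}(x)-n_{\mu_1}(x)\big)\to0,
\]
which contradicts Fatou's lemma.
\end{proof}

In the rest of this section $\mu=\mu_c$ and $x$ is large.

\begin{lemma}\label{mom}
$\|xU(x)\|_m^2\ls b(\sqrt x)+x^{-1/4}$ for every $m$.
\end{lemma}

\begin{proof}
Use the Clark--Ocone formula, Burkholder's inequality and \eqref{restart} with $x_1=\sqrt x$. For $m\ge4$ they give
\[
\|x(U(x)-n(x))\|_m^2\ls\Big\|\int x^2P(-s,x)^2\,\E[H_s(\sqrt x)|\F_s]^2ds\Big\|_{m/2}+x^{-1/2}.
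\]
Apply \eqref{avg}, noting that $|x^2P(\cdot,x)^2|_{4/3}\ls x^{-1/2}$. The mean is then controlled by \eqref{crude}.
\end{proof}

Call $\alpha>0$ \emph{allowed} if there is $\alpha'>\alpha$ such that $\|xU(x)\|_m^2\ls L^{-\alpha'}$ for all $m$. By \eqref{crude} and Lemma \ref{mom}, some $\alpha$ is allowed.

\begin{lemma}\label{window}
Let $\alpha$ be allowed, $A>0$ and $x_1=xL^{-2A}$. Let $R$ denote nonnegative random variables with $\|R\|_2\ls L^{-A}$, uniformly in $t$ and $y$. Then
\begin{align}
3y^2U(t,y)^2&\le L^{-\alpha}+R,&&y\ge x_1,\label{w1}\\
H(x_1)-H(y)&\le L^{-\alpha}H(x_1)+R,&&x_1\le y\le xL^A,\label{w2}\\
|h(\cdot,y)-H(x_1)P(\cdot,y)|_1&\le L^{-\alpha}H(x_1)+R,&&x\le y\le xL^A.\label{w3}
\end{align}
\end{lemma}

\begin{proof}
Chebyshev's inequality with a high moment gives \eqref{w1}, even with the right side divided by $(\log L)^2$. Insert this stronger bound in \eqref{H2}. Use $H(z)\le H(x_1)$ for the first term and $h\le p$ for the second. Then \eqref{w2} follows from
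\begin{gather*}
H(x_1)-H(y)=\int_{x_1}^\infty(\min(y,z)-x_1)H''(z)\,dz,\\
\int_{x_1}^\infty(\min(y,z)-x_1)z^{-2}dz=\log(y/x_1)\ls\log L .
\end{gather*}
Finally $|h_*(\cdot,y)-h(\cdot,y)|_1=H(x_1)-H(y)$, so \eqref{restart} gives \eqref{w3}.
\end{proof}

We take $A$ so large that $L^{-A}\le L^{-2}a(x)^4$, which \eqref{crude} permits. Put $Y=\E[H(x_1)|\F_0]$ and $r(t)=\E[h(t,x)|\F_0]-YP(t,x)$. By \eqref{restart} and \eqref{w3}, $|r|_\infty\ls Y/x^2$ and $|r|_1\le L^{-\alpha}Y+R$. So $x^2\E|r|_2^2=o(b(x_1))$. Also $b(x_1)\sim b(x)$ by \eqref{w2}. The Clark--Ocone formula, stationarity and \eqref{P} now give
\begin{equation}\label{var}
x^2\Var U(x)\sim\sigma^2b(x)/\pi .
\end{equation}
Since $b$ is nonincreasing, $Lb(x)\ls1+S(x)\ls\log L$. By Lemma \ref{mom}, every $\alpha<1$ is therefore allowed. This makes the error in the next lemma integrable against $dx/x$.

\begin{lemma}\label{flow}
Let $F=H(x_0)^i$ with $i\in\{0,1,2,3\}$. Uniformly for $1\le x_0\le x$,
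\[
-\frac{x\,\E[FH'(x)]}{\E[FH(x)]}=3x\int_x^\infty\E U(y)^2dy+O(L^{-8/5}).
\]
\end{lemma}

\begin{proof}
Take $\alpha=4/5$ and put
\[
\Lambda=3x\int_x^\infty\!\!\int_0^\infty U(t,y)^2P(t,y)\,dt\,dy .
\]
Then $\E\Lambda$ is the main term in the statement, and $\Lambda\le L^{-\alpha}+R$. Write $-H'(x)=\int_x^\infty H''$. For $y\le xL^A$ use \eqref{H2}, \eqref{w1} and \eqref{w3}. For larger $y$ use $U^2\le2/y^2$. This gives
\[
|xH'(x)+H(x_1)\Lambda|\le L^{-2\alpha}H(x_1)+R .
\]
Let $Q=H(\min(x_0,x_1))^iH(x_1)$. By \eqref{w2},
\[
0\le Q-FH(x_1)\le Q-FH(x)\ls L^{-\alpha}Q+R .
\]
Hence $-x\E[FH'(x)]=\E[Q\Lambda]+O(L^{-2\alpha}\E Q+L^{-A})$.

By \eqref{DH}, $\|\DD_rQ\|_2\ls\omega_{x_1}(r)$. Also
\[
\|\DD_r\Lambda\|_2\ls x\int_x^\infty\frac1y\int p(t-r,y)P(t,y)\,dt\,dy .
\]
Since $|P(\cdot,y)|_4\ls y^{-3/2}$, this has $L^4(dr)$ norm $\ls x^{-1/2}$. By \eqref{poin} and H\"older's inequality, $|\operatorname{Cov}(Q,\Lambda)|\ls(x_1/x)^{1/2}=L^{-A}$. It remains to divide by $\E[FH(x)]\ge a(x)^4$.
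\end{proof}

We integrate this relation. Comparing $i=0$ with $i=1,3$ at $x_0=x$ shows that $\|H(x)\|_2/a(x)$ and $\|H(x)\|_4/a(x)$ have finite limits. Comparing $i=0$ with $i=1$ at fixed $x_0$ shows that
\[
\frac{\E[H(x_0)H(x)]}{a(x_0)a(x)}=\frac{\E H(x_0)^2}{a(x_0)^2}\Big(1+O\big((\log x_0)^{-3/5}\big)\Big),\qquad x\ge x_0 .
\]
So $H(x)/a(x)$ is Cauchy in $L^2(\Omega)$. In particular $b/a^2$ has a limit $b_\infty\in[1,\infty)$.

The case $i=0$ also shows that $a$ varies slowly. By \eqref{var} and dominated convergence,
\[
\Lambda_0(x):=3x\int_x^\infty\Var U(y)\,dy\sim\frac{3\sigma^2b_\infty}\pi a(x)^2 .
\]
Since $x^2n^2\ls L^{-2}$ by \eqref{crude}, we have $-xa'/a=\Lambda_0+O(L^{-8/5})$. So there is $\tilde a\sim a$ with $-x\tilde a'/\tilde a=\Lambda_0$. Then $x(\tilde a^{-2})'\to6\sigma^2b_\infty/\pi$, that is, $\sigma^2b(x)\sim\pi/(6L)$. Together with \eqref{restart} for $x_1=\sqrt x$, \eqref{crude}, \eqref{var} and Lemma \ref{mom}, this proves the following theorem.

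\begin{theorem}\label{layerthm} (\textbf{Critical boundary layer})\\
Assume {\bf(G)}. There is exactly one $\mu=\mu_c$ for which $x\E U(x)\to0$. For this value, as $x\to\infty$,
\[
\E U(x)^2\sim\frac1{6x^2\log x},\qquad \sqrt{\log x}\,H(x)\to M\ \text{ in }L^2(\Omega),
\]
where
\[
\chi:=\E M>0,\qquad \sigma\big\|\E[M|\F_0]\big\|_2=\sigma_*:=\sqrt{\pi/6}.
\]
Moreover $x|\E U(x)|\ls(\log x)^{-3/2}$, and for every $m$,
\[
\|xU(x)\|_m+\|H(x)\|_4+\int\|h(t,x)\|_4\,dt\ls(\log x)^{-1/2}.
\]
\end{theorem}

If $g$ is odd, then $\mu_c=0$ by uniqueness. In general we have no closed formula for $\mu_c$ or $\chi$.

\section{Some a priori estimates}\label{s4}

We return to $D$, with $L=|\log\e|$, and assume in this section that
\begin{equation}\label{win}
|\mu-\mu_c|\ls\e\sqrt L .
\end{equation}
For $y\in\Gamma$, drive the critical boundary layer by the Brownian motion $\e^{-1}W(\e^2\cdot,y)$, and put
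\begin{gather*}
U_y(t,d)=\e^{-1}U(t/\e^2,d/\e),\qquad h_y(s;t,d)=\e^{-2}h(s/\e^2;t/\e^2,d/\e),\\
H_y(s,d)=\int h_y(s;t,d)\,dt .
\end{gather*}
Let $M_y(s)$ be the corresponding variable $M$, shifted to time $s/\e^2$. Put $m_y(s)=(\sigma/\sigma_*)\E[M_y(s)|\F_s]$, so that $\|m_y(s)\|_2=1$.

In the $n$-th Wiener chaos, each of these variables depends on $y$ only through the factor $e(y)^{\otimes n}$. So they are continuous in $y$ with values in $L^2(\Omega)$. Because $|e|=1$, the first and second derivatives of $e^{\otimes n}$ have norms $O(\sqrt n)$ and $O(n)$. Thus \eqref{HS} gives
\begin{equation}\label{tang}
\|\nabla_yU_y\|_2\ls1/\rho,\qquad\|\nabla_y^2U_y\|_2\ls\sqrt L/\rho .
\end{equation}

\begin{lemma}\label{match}
On the collar, $\|u_\e-U_y\|_2\ls\sqrt L+\rho/(t+\rho^2)$. On $D$, $\|u_\e\|_m\ls1/\rho$ for every $m$.
\end{lemma}

\begin{proof}
By \eqref{J}, $X=u_\e-JU_y$ solves \eqref{lin} on the collar with $c\ge\frac12U_y^2-C$ and
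\[
F=(J-J^3)U_y^3+\big[\mathcal TU_y+f_1(JU_y)\big].
\]
By Theorem \ref{layerthm} and \eqref{tang}, the two terms have $L^2(\Omega)$ norms $\ls\rho^{-2}\lambda^{-3/2}$ and $\ls\sqrt L/\rho$. The noise cancels on $\Gamma$, and $\|G\|_2\ls1+|\mu-\mu_c|/\e$. The initial value has norm $\ls1/\rho$. The value at $d=d_0$ is bounded by Lemma \ref{limit}(i). Lemma \ref{free} gives the first claim, since $\|(J-1)U_y\|_2\ls1$. The second follows from Lemma \ref{limit}(i) for $d\ge\e$, and from the first claim and \eqref{Du} for $d\le\e$.
\end{proof}

From now on
\[
\ell=L^{-60}.
\]
Let $\vartheta(y,y')$ be a smooth probability kernel on $\Gamma$, supported in $|y-y'|\le L^{-10}$, with $\int|\nabla^i_y\vartheta|\,dy'\ls L^{10i}$ for $i=1,2$. A bar denotes the average against it, for example $\bar h_y=\int\vartheta(y,y')h_{y'}\,dy'$.

\begin{lemma}\label{hmatch}
Let $k\in C^2(\Gamma)$ and $s\ge L^{-4}$. At $x=(y,\ell)$,
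\[
\|h^k(s;t,x)-k(y)\bar h_y(s;t,\ell)\|_4\le r(t-s,y),\qquad\sup_y|r(\cdot,y)|_1\ls L^{-2},
\]
where $r$ is deterministic and independent of $s$.
\end{lemma}

\begin{proof}
The difference $X=h^k-Jk\bar h_y$ solves \eqref{lin} on the collar with $c=-f'(u_\e)$ and $X(s)=0$. It is bounded at $d=d_0$. Its source is
\[
F=\int\Big[Jk\vartheta\,\big(f'(u_\e)+3U_{y'}^2\big)+\mathcal T(k\vartheta)\Big]h_{y'}\,dy' .
\]
For $t\ge L^{-4}$, Lemma \ref{match} and \eqref{tang} give $\|u_\e-U_{y'}\|_2\ls L^2+L^{-10}/\rho$ on the support of $\vartheta$. With $p_*=\rho(t-s+\rho^2)^{-3/2}$ we obtain
\[
\|F\|_1\ls\big(L^{20}+L^2\rho^{-1}+L^{-10}\rho^{-2}\big)p_* .
\]
The boundary forcing comes from $\e\p_dJ$ and from the difference of the values of $g'$. So $\|G\|_1\ls L^{-10}p_*$.

By Lemma \ref{free}(iii), $\|X\|_1$ is bounded by a function of $(t-s,x)$ whose time integral is $\ls L^{20}\rho^{1/2}+L^{-9}$. On $\Gamma_\ell$ this is $O(L^{-9})$. Also $|X|\ls p_*$, so $\|X\|_4\ls p_*^{3/4}\|X\|_1^{1/4}$. H\"older's inequality in time and $J=1+O(\ell)$ finish the proof.
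\end{proof}

The function $e^{-C(t-s)}h^1$ is subcaloric. So Lemma \ref{hmatch}, Theorem \ref{layerthm} and \eqref{mv} give, for $s\ge L^{-4}$,
\begin{equation}\label{Phi}
\|h^1(s;t,x)\|_4\le\Phi(t-s,x),\qquad|\Phi(\cdot,x)|_1\ls L^{-1/2}\quad\text{on }D_\ell,
\end{equation}
with $\Phi\ls L^{-1/2}d^{-2}$ on $D_{2\ell}$. For $t\ge L^{-3}$ we also have $\int_0^{L^{-4}}p(t-s,x)^2ds\ls L^{-1}d^{-2}$. Hence, by \eqref{poin},
\begin{equation}\label{fluct}
\|u_\e-\E u_\e\|_4\ls L^{-1/2}/d\qquad\text{for }t\ge L^{-3},\ d\ge2\ell .
\end{equation}

\section{Effective dynamics}\label{s5}

Let $w_\e$ denote the solution with $\mu=\mu_c$. We first find its limit, and then perturb it.

\begin{lemma}\label{critlim}
$w_\e\to u[0]$ in probability in $E$. Moreover $\E|w_\e|_1\ls1+L^{-1/2}/d$ on $D_\ell$.
\end{lemma}

\begin{proof}
Let $d_1=L^{-5/4}$. In the proof of Lemma \ref{match} write $X=X_1+X_2$. Here $X_1$ is produced by $G$ and by the restriction of $(J-J^3)U_y^3$ to $d\le L\e$, and $X_2$ by all other data. Lemma \ref{free} gives $\|X_1\|_2\ls1$ everywhere, and
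\[
\E|X_2|_1\ls(\log L)^{-1/4}+\sqrt{Ld_1}\to0\quad\text{on }\Gamma_{d_1}.
\]

On $\{L\e<d<d_0\}$ the function $X_1$ has no source, and its only nonzero data are at $d=L\e$. Let $\xi$ be an independent Brownian motion with generator $\Delta$, started at $x\in\Gamma_{d_1}$. Let $\tau$ be its exit time from this region. The Feynman--Kac formula and the Cauchy--Schwarz inequality give
\[
\|X_1(t,x)\|_1^2\ls\E\Big[\exp\Big(-\int_0^\tau U_{y(\xi_r)}\big(t-r,d(\xi_r)\big)^2dr\Big);\ d(\xi_\tau)=L\e\Big].
\]
Repeat the concentration argument of Lemma \ref{kill}, with the levels $2^k\e$ between $2L\e$ and $d_1$ and with intervals of length $4^k\e^2$. The Lipschitz bound is unchanged, since $|e|=1$. By Theorem \ref{layerthm}, $\eta_k\gtrsim1/k$ if $\xi$ stays in a ball of radius $2^{k-2}\e$ during the $k$-th interval. This has a fixed positive probability, given the past. So the expectation is $\ls\exp(-c\sum_k1/k)\to0$.

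Since also $|\E U_y(t,d_1)|\ls L^{-3/2}/d_1\to0$, the mean $n_\e=\E w_\e$ satisfies $|n_\e|_1\to0$ uniformly on $\Gamma_{d_1}$. In $D_{d_1}$,
\[
\p_tn_\e=\Delta n_\e-(n_\e^2+3\Var w_\e)n_\e-\E(w_\e-n_\e)^3+\E f_1(w_\e).
\]
By \eqref{fluct} and \eqref{Du}, the third moment has time integral $\ls L^{-3/2}d^{-3}\le L^{-1/4}d^{-2}$. The barrier $C+\log(\psi_0/d_1)$ shows that it contributes $O(L^{-1/4}\log L)$ to $|n_\e|_1$. The last term is $O(1/\rho)$. With \eqref{fluct} we get
\[
\E|w_\e|_1\ls\rho^{1/2}+o(1)+L^{-1/2}/d\quad\text{on }D_{d_1}.
\]
Now $w_\e$ lies in the compact set $\mathcal S$. By Fatou's lemma every limit in law satisfies \eqref{trace} with $\zeta=0$, and so equals $u[0]$. The stated bound for $\ell\le d\le d_1$ follows from Lemma \ref{match} and Theorem \ref{layerthm}.
\end{proof}

Let $\langle\cdot,\cdot\rangle$ denote integration in time and space, over $D$ or over $\Gamma$. Given a bounded $u\in\mathcal S$ and $\varphi\in C_c^\infty((0,T)\times D)$, solve
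\begin{equation}\label{adj}
-\p_t\psi=\Delta\psi+f'(u)\psi+\varphi,\qquad\psi(T)=0,\qquad\psi|_\Gamma=0,
\end{equation}
and put $\hat\varphi=-\p_\nu\psi\in C([0,T]\times\Gamma)$. The solution $Z$ of $\p_tZ=\Delta Z+f'(u)Z$ with Dirichlet value $\zeta$ and initial value $0$ is characterized by $\langle Z,\varphi\rangle=\langle\zeta,\hat\varphi\rangle$.

\begin{lemma}\label{resp}
Assume \eqref{win}. Suppose that $u_\e\to u$ in probability, with $u$ deterministic and bounded, and that $\E|u_\e|_1\ls1+L^{-1/2}/d$ on $D_\ell$. Then for $k\in C^2(\Gamma)$,
\[
\sqrt L\,\langle h^k(s;\cdot),\varphi\rangle-\int_\Gamma k(y)M_y(s)\hat\varphi(s,y)\,dy\to0\quad\text{in }L^2((0,T)\times\Omega).
\]
The norm of each term is $\ls\sup|k|$.
\end{lemma}

\begin{proof}
The times $s\le L^{-4}$ are negligible by \eqref{Du}. The last assertion then follows from \eqref{Phi}. Let $\psi^\ell$ solve \eqref{adj} on $D_\ell$. By parabolic $L^q$ estimates, $\nabla\psi^\ell$ is bounded and H\"older continuous, uniformly in $\ell$. So $|\psi^\ell|\ls d$, and $-\p_\nu\psi^\ell(t,(y,\ell))\to\hat\varphi(t,y)$ uniformly. Green's formula gives
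\[
\langle h^k,\varphi\rangle=-\int_s^T\!\!\int_{\Gamma_\ell}h^k\p_\nu\psi^\ell+\int_s^T\!\!\int_{D_\ell}\big(f'(u_\e)-f'(u)\big)h^k\psi^\ell .
\]
By \eqref{Phi} and Young's inequality, the norm of the last term is
\[
\ls L^{-1/2}\int_{D_\ell}d\,\|f'(u_\e)-f'(u)\|_{L^4((0,T)\times\Omega)}\,dx .
\]
Interpolate between $|u_\e|\ls1/d$ and the assumed bound. The integrand is then $\ls d^{-1}(d+L^{-1/2})^{1/4}$. So the region $d<\eta$ contributes $O(\eta^{1/4}+L^{-1/8}\log L)$ to the integral. The rest tends to $0$ by bounded convergence. Hence this term is $o(L^{-1/2})$.

In the boundary term, replace $h^k$ by $k\bar h_y$ using Lemma \ref{hmatch}. The times $t>s+\ell$ carry a mass $O(\sqrt\ell)$ of $h_y(s;\cdot,\ell)$. So the term equals $\int_\Gamma k\bar H_y(s,\ell)\hat\varphi(s,y)\,dy$ up to $o(L^{-1/2})$ in $L^2(\Omega)$. Finally $\sqrt L\,\bar H_y(s,\ell)-M_y(s)\to0$ in $L^2(\Omega)$, uniformly in $s$ and $y$. This follows from Theorem \ref{layerthm} and the continuity in $y$.
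\end{proof}

The next lemma shows that a boundary forcing of size $\sqrt L$ crosses the layer linearly. Let $\Theta_\e(t,y)$ be predictable, with $|\Theta_\e(t,y)|\le\kappa_\e(t)$ and $|\kappa_\e|_2$ bounded by a deterministic constant. Let $\tilde u_\e$ solve \eqref{eq}--\eqref{bc} with $\mu=\mu_c$ and with $\sqrt L\,\Theta_\e\,dt$ added to the right side of \eqref{bc}. With $h^k$ computed around $w_\e$, put
\[
z_\e(t,x)=\sqrt L\int_0^th^{\Theta_\e(s,\cdot)}(s;t,x)\,ds .
\]

\begin{lemma}\label{pert}
On $D_\ell$ we have
\begin{equation}\label{pertest}
\E|z_\e|_1\ls1,\qquad\E|\tilde u_\e-w_\e-z_\e|_1\ls\rho^{1/2}+L^{-3/2}.
\end{equation}
Define $\hat\varphi$ with $u=u[0]$. Suppose that along a sequence $\tilde u_\e$ and the variables $\langle z_\e,\varphi\rangle$ converge jointly in law to $\tilde u$ and $\langle\zeta,\hat\varphi\rangle$, with $\zeta$ almost surely admissible. Then $\tilde u=u[\zeta]$.
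\end{lemma}

\begin{proof}
We drop the index $\e$. Put $F(z)=f(w+z)-f(w)-f'(w)z$, so that $|F(z)|\ls|z|+|w|z^2+|z|^3$. Let $Q\ge1$ be a constant. H\"older's inequality with exponents $4$ and $4/3$, and $\|w\|_4\ls1/\rho$, show that
\begin{equation}\label{Fz}
|z|_2\le Q\ \text{ and }\ |z|\le Q/\rho\quad\text{imply}\quad\E|F(z)|_1\ls Q^3\rho^{-3/2}.
\end{equation}
By \eqref{Du}, this applies with $Q=C\sqrt L$. The difference $X=\tilde u-w-z$ solves \eqref{lin} with source $F(z)$, zero initial value and $|G|\ls\e z^2$. So $\E|X|_1\ls L^{3/2}\rho^{1/2}$, which is $O(L^{-28})$ on $\Gamma_\ell$.

We now improve the bound on $z$ on $\Gamma_\ell$. Write $P_\ell=P(\cdot,\ell)$ and $\ell_1=\sqrt{\e\ell}$. By Lemma \ref{hmatch} and \eqref{restart},
\[
|z(t,(y,\ell))|\le\sqrt L\int_0^t\bar H_y(s,\ell_1)P_\ell(t-s)\kappa(s)\,ds+R(t,y),
\]
where $\E|R|_1\ls L^{-3/2}$. Here $R$ includes the times $s\le L^{-4}$, over which $\int\kappa\ls L^{-2}$. By \eqref{avg} and Theorem \ref{layerthm}, $\int H_y(s,\ell_1)^2P_\ell(t-s)\,ds$ is $O(1/L)$ up to an error of $L^2(\Omega)$ norm $\ls(\e/\ell)^{1/4}$. The Cauchy--Schwarz inequality therefore gives
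\[
|z|\le C(P_\ell*\kappa^2)^{1/2}+R\quad\text{on }\Gamma_\ell,
\]
with a new $R$ obeying the same bound.

Truncate $z$ on $\Gamma_\ell$ at $\pm C(P_\ell*\kappa^2)^{1/2}$. Let $z'$ solve $\p_tz'=\Delta z'+f'(w)z'$ in $D_\ell$ with these boundary values and $z'(0)=0$. Then $\E|z-z'|_1\ls L^{-3/2}$. By \eqref{mv} and $P_\ell*\kappa^2\ls\ell^{-2}$, we have $|z'|_2\ls1$ and $|z'|\ls1/\rho$ on $D_\ell$. So \eqref{Fz} applies to $z'$ with $Q=O(1)$. The function $\tilde u-w-z'$ solves a linear problem on $D_\ell$ with source $F(z')$. Its boundary values have size $O(L^{-3/2})$ in the norm $\E|\cdot|_1$. This gives \eqref{pertest}.

In the limit, $z$ becomes the solution $Z$ described after \eqref{adj}. As in Lemma \ref{limit}, $|Z-V[\zeta]|_1$ and $|u[0]|_1$ are $O(d^{1/2})$. The $L^1$ norm is lower semicontinuous under convergence of distributions. So \eqref{pertest} and Lemma \ref{critlim} yield
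\[
\E\int_0^T\!\!\int_{\delta<d<2\delta}|\tilde u-u[0]-Z|\ls\delta^{3/2}.
\]
By Fatou's lemma, $\tilde u$ satisfies \eqref{trace} almost surely.
\end{proof}

Now let $\mu=\mu_c+\gamma_\e\e\sqrt L$ with $\gamma_\e\to\gamma$. Suppose first that $\gamma$ is finite. Then $u_\e=\tilde u_\e$ for $\Theta_\e=\gamma_\e$. Lemma \ref{resp} applies to $w_\e$ by Lemma \ref{critlim}. The process $M_y(s)$ is stationary and ergodic on the time scale $\e^2$, with mean $\chi$. So the ergodic theorem gives $\langle z_\e,\varphi\rangle\to\langle\chi\gamma,\hat\varphi\rangle$. By Lemma \ref{pert}, $u_\e\to u[\chi\gamma]$.

If $\gamma=+\infty$, then for each finite $\gamma'$ the solution $u_\e$ eventually lies above the one with parameter $\gamma'$. It also lies below $u[+\infty]$, because $u_\e\in\mathcal S$. By Lemma \ref{limit}(iii), $u_\e\to u[+\infty]$. The case $\gamma=-\infty$ is symmetric. Restoring $\theta$, we have proved the first main result.

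\begin{theorem}\label{main1} (\textbf{Effective system and phase transition})\\
Assume {\bf(F)}, {\bf(G)} and $(\mathbf\Sigma)$. Let $\mu_c$ and $\chi>0$ be the constants of Theorem \ref{layerthm}. Suppose that, as $\e\to0$,
\[
\frac{\mu-\mu_c}{\e|\log\e|^{1/2}}\to\gamma\in[-\infty,+\infty].
\]
Then $u_\e$ converges in probability, locally uniformly on $[0,T]\times D$, to the solution $u=u[\theta+\chi\gamma]$ of
\[
\p_tu=\Delta u+f(u)\ \text{ in }D,\qquad u=\theta+\chi\gamma\ \text{ on }\Gamma,\qquad u(0)=u^0 .
\]
In particular, for fixed $\mu$ the effective boundary value is $-\infty$, $\theta$ or $+\infty$, according as $\mu<\mu_c$, $\mu=\mu_c$ or $\mu>\mu_c$.
\end{theorem}

\section{Normal deviations}\label{s6}

Let $\gamma$ be finite, and let $u$ be the limit in Theorem \ref{main1}. We study
\[
v_\e=\sqrt L\,(u_\e-\E u_\e).
\]
Define
\begin{equation}\label{K}
\mathcal K(y,y')=e(y)\cdot e(y')\;\E[m_y(0)m_{y'}(0)].
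\end{equation}
This is a continuous covariance kernel on $\Gamma$. It does not depend on $\e$, and $\mathcal K(y,y)=1$. We use the same letter for its integral operator. For $\psi\in C([0,T]\times\Gamma)$ consider the $\ell^2$-valued predictable process
\[
k_\psi(s)=\int_\Gamma e(y)m_y(s)\psi(s,y)\,dy .
\]
The ergodic theorem, applied for each pair $y,y'$, gives
\begin{equation}\label{erg}
\int_0^Tk_\psi\cdot k_{\psi'}\,ds\to\langle\mathcal K\psi,\psi'\rangle\quad\text{in }L^1(\Omega).
\end{equation}

By Lemma \ref{critlim} and \eqref{pertest}, Lemma \ref{resp} applies to $u_\e$. Use it with $k=e_j$ in the Clark--Ocone formula, and sum over $j$ by dominated convergence. This gives
\[
\langle v_\e,\varphi\rangle=\sigma_*\int_0^Tk_{\hat\varphi}(s)\cdot dB(s)+o(1)\quad\text{in }L^2(\Omega).
\]
By \eqref{erg} and the central limit theorem for continuous martingales, $\langle v_\e,\varphi\rangle$ converges to a centered Gaussian variable with variance $\sigma_*^2\langle\mathcal K\hat\varphi,\hat\varphi\rangle$.

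For tightness, let $u_\e'$ be an independent copy of $u_\e$. Then $u_\e-u_\e'$ starts from $0$ and solves a linear equation whose potential is locally bounded by Lemma \ref{limit}(i). Interior estimates, \eqref{fluct} and \eqref{Du} bound its expected H\"older norm on each compact subset of $[0,T]\times D$ by $CL^{-1/2}$. By Jensen's inequality, $v_\e$ is tight in $E$. We have obtained the following result.

\begin{theorem}\label{main2} (\textbf{Normal deviations principle})\\
In Theorem \ref{main1} let $\gamma$ be finite. Let $W_*$ be a Wiener process on $\Gamma$ with spatial covariance \eqref{K}. Then $|\log\e|^{1/2}(u_\e-\E u_\e)$ converges in law in $C([0,T]\times D)$ to the solution of
\[
\p_tv=\Delta v+f'(u)v\ \text{ in }D,\qquad v=\sqrt{\pi/6}\;\dot W_*\ \text{ on }\Gamma,\qquad v(0)=0 .
\]
This means that $\langle v,\varphi\rangle=\sqrt{\pi/6}\int_0^T\!\int_\Gamma\hat\varphi(s,y)\,W_*(ds,y)\,dy$ for all test functions $\varphi$.
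\end{theorem}

\begin{remark}
The intensity at each boundary point is independent of $g$, $\beta$ and $\sigma$, but the correlation between two points may depend on them. If $W$ is constant in space, then $\mathcal K\equiv1$. If $D$ is an interval with independent noises at its ends, then $\mathcal K$ is the identity matrix.
\end{remark}

\section{Large deviations}\label{s7}

We keep $\gamma$ finite and turn to deviations of order one. Let $\mathcal H$ be the reproducing kernel Hilbert space of $\mathcal K$. Since $\mathcal K(y,y)=1$, its norm dominates the supremum norm. So every $\zeta\in L^2(0,T;\mathcal H)$ is admissible. For $\xi\in E$ define
\begin{equation}\label{rate}
I(\xi)=\inf\Big\{\frac3\pi\int_0^T|\zeta(t)|_{\mathcal H}^2\,dt:\ \xi=u[\theta+\chi\gamma+\zeta]\Big\},
\end{equation}
with $\inf\emptyset=\infty$. Note that $3/\pi=1/(2\sigma_*^2)$. By Lemma \ref{limit}(ii) and the weak compactness of balls, the level sets of $I$ are compact.

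We use the weak convergence method of Budhiraja and Dupuis \cite{BD}, as do Wang and Duan. Since $E$ is Polish and $I$ has compact level sets, it is enough to prove that, for every bounded continuous $\Xi:E\to\R$,
\begin{equation}\label{lap}
-L^{-1}\log\E e^{-L\Xi(u_\e)}\to\inf_E(\Xi+I).
\end{equation}
By the variational formula of \cite{BD}, the left side equals
\begin{equation}\label{BD}
\inf_k\E\Big[\frac12\int_0^T|k|^2ds+\Xi(u_\e^k)\Big].
\end{equation}
Here $k$ runs over the predictable $\ell^2$-valued processes, and $u_\e^k$ is driven by $B+\sqrt L\int_0^\cdot k\,ds$. Nearly optimal controls have bounded mean energy. Stopping them when $\int|k|^2$ reaches a level $R$ raises the cost by at most $C/R$, uniformly in $\e$. So it suffices to understand controls of bounded energy. We again take $\theta=0$.

\begin{lemma}\label{control}
Let $\int_0^T|k^\e|^2ds\le R$, and put $\zeta_\e(s,y)=\sigma_*m_y(s)\,e(y)\cdot k^\e(s)$. Every sequence $\e\to0$ has a subsequence along which $(u_\e^{k^\e},\zeta_\e,\int|k^\e|^2)$ converges in law, with $\zeta_\e$ regarded as a measure. The limit $(\tilde u,\zeta,\mathcal E)$ satisfies, almost surely,
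\[
\int_0^T|\zeta|_{\mathcal H}^2\,dt\le\sigma_*^2\mathcal E,\qquad\tilde u=u[\chi\gamma+\zeta].
\]
\end{lemma}

\begin{proof}
The first component lies in $\mathcal S$, and the total variation of $\zeta_\e$ has bounded mean. This gives tightness. For continuous $\psi$ we have $\langle\zeta_\e,\psi\rangle=\sigma_*\int k^\e\cdot k_\psi\,ds$. The Cauchy--Schwarz inequality and \eqref{erg} give $\langle\zeta,\psi\rangle^2\le\sigma_*^2\mathcal E\langle\mathcal K\psi,\psi\rangle$ for all $\psi$. This is the first assertion.

Apply Lemma \ref{pert} with $\Theta_\e=\gamma_\e+\sigma e\cdot k^\e$. By Lemma \ref{resp} for $w_\e$,
\[
\langle z_\e,\varphi\rangle=\langle\chi\gamma,\hat\varphi\rangle+\sigma\int_\Gamma\int_0^TM_y(s)X_y(s)\,ds\,dy+o(1)
\]
in $L^1(\Omega)$, where $X_y(s)=e(y)\cdot k^\e(s)\,\hat\varphi(s,y)$ is predictable.

We may replace $M_y(s)$ by $\E[M_y(s)|\F_s]$ here. Indeed, by approximation in $L^2(\Omega)$ we can assume that $M_y(s)$ is bounded and $\F_{s+n\e^2}$-measurable, for a fixed $n$. The variables $(M_y(s)-\E[M_y(s)|\F_s])X_y(s)$ are then orthogonal at times more than $n\e^2$ apart. So their integral has second moment $O(n\e^2)$.

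Hence $\langle z_\e,\varphi\rangle=\langle\chi\gamma+\zeta_\e,\hat\varphi\rangle+o(1)$, and Lemma \ref{pert} identifies $\tilde u$.
\end{proof}

Lemma \ref{control}, applied to nearly optimal controls, shows that the lower limit of \eqref{BD} is at least $\inf(\Xi+I)$.

For the converse, fix a continuous $\psi$. Use the control $k_\psi$, stopped when its energy reaches $\langle\mathcal K\psi,\psi\rangle+1$. By \eqref{erg}, its energy tends to $\langle\mathcal K\psi,\psi\rangle$, and $\zeta_\e\to\zeta=\sigma_*\mathcal K\psi$. By Lemma \ref{control}, the upper limit of \eqref{BD} is at most
\[
\frac12\langle\mathcal K\psi,\psi\rangle+\Xi(u[\chi\gamma+\zeta])=\frac3\pi\int_0^T|\zeta|_{\mathcal H}^2\,dt+\Xi(u[\chi\gamma+\zeta]).
\]
Such functions $\zeta$ are dense in $L^2(0,T;\mathcal H)$, and the right side is continuous in $\zeta$. This proves \eqref{lap}, and with it the last main result.

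\begin{theorem}\label{main3} (\textbf{Large deviations principle})\\
In Theorem \ref{main1} let $\gamma$ be finite. Then $u_\e$ satisfies the large deviations principle in $C([0,T]\times D)$ with speed $|\log\e|$ and good rate function \eqref{rate}. That is, for every Borel set $A$,
\[
-\inf_{A^\circ}I\le\liminf_{\e\to0}\frac{\log\mathbf P(u_\e\in A)}{|\log\e|}\le\limsup_{\e\to0}\frac{\log\mathbf P(u_\e\in A)}{|\log\e|}\le-\inf_{\overline A}I .
\]
\end{theorem}

\end{document}
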